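\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\act}{\triangleright}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Negligible loops and virtual 3-manifolds]{Negligible loops and the recognition of virtual 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virtual 3-manifold, in the sense of Dye and Kauffman, is a class of framed virtual links modulo Kirby moves. We prove
that no virtual 3-manifold, not even the 3-sphere, can be recognized by an algorithm. It is also undecidable whether a
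virtual 3-manifold is classical, and whether a framed virtual link can be turned into an unlink by handle slides. The
proof rests on a new invariant, obtained from a surface group by dividing out the loops which are negligible for an
intersection pairing with the link.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section*{Introduction}

Since the work of Kirby~\cite{Ki}, a closed oriented 3-manifold may be regarded as a framed link diagram taken up to
blow-ups and handle slides. These moves still make sense for the virtual diagrams of Kauffman~\cite{Ka}. The resulting
equivalence classes were introduced by Dye and Kauffman~\cite{DK} under the name of \emph{virtual 3-manifolds}, as a
setting for quantum invariants, see also \cite{KO,DKO}.

Our purpose is to settle the recognition problem for these objects. Can one decide whether two framed virtual links
present the same virtual 3-manifold, or whether a given one presents the 3-sphere, or presents some classical manifold?
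The last question is the decision problem behind the proposal, made by Fenn, Kauffman and Manturov in~\cite{FKM}, to
search among virtual links for those which are Kirby equivalent to classical ones. To our knowledge, none of the three
had been answered. The two theories from which the subject is built are both decidable: this is a consequence of
geometrization for oriented 3-manifolds (see~\cite{Ku2}), and was deduced by Manturov~\cite{Man} from Kuperberg's
theorem on minimal surfaces~\cite{Ku1} for virtual links.

We show that the three answers are negative (Theorem~\ref{thm-main}). More precisely, for every fixed virtual
3-manifold $V$, there is no algorithm deciding whether a diagram presents $V$. In this respect the virtual 3-sphere
behaves like the spheres of dimension at least five in Novikov's theorem (see~\cite{VKF}). It follows that no computable
family of invariants characterizes the 3-sphere among virtual 3-manifolds. We also show that equivalence under handle
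slides alone is undecidable for framed virtual links.

Let $\Sigma$ be a closed oriented surface and $L$ be a framed link in $\Sigma\times[0,1]$. The quotient $G_L$ of
$\pi_1(\Sigma)$ by the components of $L$ is unchanged by Kirby moves. This group is the basis of the work of Fenn and
Rourke~\cite{FR}, extended to manifolds with boundary by Habiro and Widmer~\cite{HW}, and it would suffice for our
purpose if $\Sigma$ were fixed. For a virtual link, however, handles may be added to $\Sigma$ and removed from it, and
this does not preserve $G_L$, even up to free factors.

By a \emph{negligible loop}, we mean a loop in $\Sigma$ whose intersection numbers with the lifts of $L$ to a suitable
covering all vanish. This notion is an algebraic substitute for the destabilizing curves of~\cite{Ku1}, and it is
insensitive to handle slides. Dividing by negligible loops until none is left produces a quotient $\Gamma_L$ of $G_L$.
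We prove that, up to infinite cyclic free factors, $\Gamma_L$ is an invariant of virtual 3-manifolds.

When $G_L$ is the direct product of two groups, neither of which is virtually cyclic, we prove that $\Gamma_L=G_L$. To
a finite presentation of a group $P$ we then associate a link $L$ for which $G_L$ is the product of $P$ with a free
group. It presents the 3-sphere if $P$ is trivial, and is not classical if $P$ is not virtually cyclic. The conclusion
comes from the theorem of Adian~\cite{Ad} and Rabin~\cite{Ra}. The way in which relators are turned into framed links,
with some extra trivial relators to make room for the slides, is the one used by Markov~\cite{Mar} for 4-manifolds.

Here is the plan. Section~\ref{sect-prelim} fixes the conventions on framed links and states the results of group
theory that we use. Negligible loops and the group $\Gamma_L$ are the subject of Section~\ref{sect-negl}. This group is
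computed for direct products in Section~\ref{sect-prod}, and the undecidability results are proved in
Section~\ref{sect-rec}. An explicit family of non-classical examples is given in Section~\ref{sect-ex}.

\section{Framed links and virtual 3-manifolds}\label{sect-prelim}

This section collects definitions and known results. Except for covering spaces, surfaces are closed, connected and
oriented.

\subsection{Links over surfaces}
By a \emph{framed link over} a surface $\Sigma$, we mean a framed link in the interior of $\Sigma\times[0,1]$, possibly
empty. It is drawn as a diagram on $\Sigma$ with the blackboard framing. A \emph{stabilization} consists in removing
from $\Sigma$ two disjoint discs which miss the diagram, and joining the two boundary circles by a tube so as to get an
oriented surface. \emph{Stable equivalence} is generated by isotopies, orientation-preserving homeomorphisms of
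surfaces, and stabilizations.

Framed virtual links correspond bijectively to stable equivalence classes of framed links over surfaces, see \cite{CKS}
and \cite[Theorem~4.5]{FRS}. Nothing is lost by using connected surfaces only. Indeed, the components of a disconnected
surface can be joined by tubes away from the diagram and from any given Reidemeister move, and two ways of doing so have
a common stabilization. One passes effectively from a diagram on a surface to a virtual diagram and back. The input of
all the algorithms considered below is a framed virtual link diagram.

\subsection{Kirby moves}
The \emph{Kirby moves} on a framed link over $\Sigma$ are the following:
\begin{itemize}
\item the addition or deletion of an unknot with framing $\pm1$, contained in a ball which misses the other components;
\item the \emph{handle slide}, which replaces a component by its band sum with the parallel of another component given
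by the framing.
\end{itemize}
These are the moves defined on virtual diagrams in~\cite{DK}: a band in $\Sigma\times[0,1]$ can be made short and flat
by an isotopy, and a band drawn in a virtual diagram can be placed over $\Sigma$ after some stabilizations.

Two framed links over surfaces are \emph{Kirby equivalent} if they are related by stable equivalences and Kirby moves.
They are \emph{slide equivalent} if they are related by stable equivalences and handle slides. A \emph{virtual
3-manifold} is a Kirby equivalence class. It is \emph{classical} if it contains a link over $S^2$. The class of the
empty link is denoted by $S^3$. An \emph{unlink} is a trivial link over $S^2$, with any framing.

If $L_1$ and $L_2$ are framed links over $\Sigma_1$ and $\Sigma_2$, their \emph{split union} $L_1\sqcup L_2$ is the
link over $\Sigma_1\#\Sigma_2$ obtained by forming the connected sum along discs which miss the diagrams. It
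corresponds to the disjoint union of virtual diagrams. Hence it is compatible with Kirby equivalence, and has $S^3$ as
neutral element.

\subsection{The group of Fenn and Rourke}
Let $L$ be a framed link over $\Sigma$. Denote by $N_L$ the normal subgroup of $\pi_1(\Sigma)$ generated by the
conjugacy classes of the components of $L$, and set
\begin{equation*}
G_L=\pi_1(\Sigma)/N_L.
\end{equation*}
A handle slide multiplies the class of one component by a conjugate of the class of another one or of its inverse.
Therefore $N_L$ is unchanged by Kirby moves over $\Sigma$.

Stabilization is another matter. A knot in an annulus of the torus which goes twice around this annulus is stably
equivalent to a knot over $S^2$, but its group $G_L$ is $\Z/2\Z\times\Z$.

\subsection{Two results on groups}\label{sect-groups}
By the theorems of Grushko and Kurosh (see \cite[Section~3]{SW}), a finitely generated group can be written as
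$A_1*\cdots*A_k*F$, where $F$ is free and the $A_i$ are freely indecomposable, non-trivial, and not isomorphic to $\Z$.
The $A_i$ are unique up to order and isomorphism. We call them the \emph{essential factors} of the group. The list of
essential factors of a free product is the concatenation of the lists of its two factors.

We need the theorem of Adian and Rabin in the following form, see \cite[Lemma~3.6]{Mi}.

\begin{thm}\label{thm-AR}
Let $\Lambda$ be a finitely presented group. There is an algorithm which associates to each word $w$ in the generators
of $\Lambda$ a finite presentation $\pp_w$, with two generators, of a group $P_w$ such that $P_w$ is trivial if $w=1$
in $\Lambda$, and $P_w$ contains a subgroup isomorphic to $\Lambda$ if $w\neq 1$ in $\Lambda$.
\end{thm}

The lemma of~\cite{Mi} provides a finite presentation together with two words which generate the group. To obtain a
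presentation on these two generators, one enumerates the consequences of the relators until each old generator has been
expressed in terms of them, and then applies Tietze transformations.

\section{Negligible loops of a framed link}\label{sect-negl}

We now construct the invariant. Until Section~\ref{sect-affine}, we fix a framed link $L$ over $\Sigma$ and a base
point which is not on the diagram, and we set $\pi=\pi_1(\Sigma)$.

\subsection{Negligible loops}
For a subgroup $H$ of $\pi$, let $\Sigma_H$ be the corresponding pointed connected covering of $\Sigma$. It is an
oriented surface, so that $H_1(\Sigma_H;\Z)=H/[H,H]$ carries an intersection form. We write $[x]$ for the homology
class of $x\in H$. A subgroup of $\pi$ is said to be \emph{admissible} if it is normal and contains $N_L$.

\begin{defn}\label{def-negl}
Let $K$ be an admissible subgroup. An element $c\in\pi$ is \emph{$K$-negligible} if
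\begin{equation*}
[c]\cdot[n]=0 \quad\text{in } \Sigma_{K\langle c\rangle} \quad\text{for all } n\in N_L.
\end{equation*}
The subgroup $K$ is \emph{saturated} if it contains all the $K$-negligible elements.
\end{defn}

Orient the components of $L$ and let $\ell_1,\dots,\ell_m$ be their projections to $\Sigma$, viewed as parameterized
loops. If $H\supset N_L$, then all the lifts of the $\ell_i$ to $\Sigma_H$ are closed, and they span the image of $N_L$
in $H_1(\Sigma_H;\Z)$. In particular, a loop which is freely homotopic to a curve disjoint from the diagram is
$K$-negligible for every admissible $K$.

\subsection{The intersection cocycle}
Negligibility can be read off from the equivariant intersection pairing of curves (compare~\cite{Tu}). Let $K$ be
admissible and set $Q=\pi/K$. We write $\bar x$ for the image in $Q$ of $x\in\pi$. The group $Q$ acts on the left on
$\Sigma_K$, in such a way that the lift $\tilde x$ of $x$ which starts at the base point ends at the translate of the
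base point by $\bar x$. Choose a lift $\tilde\ell_i$ of each $\ell_i$ to $\Sigma_K$. For a path $\gamma$ in $\Sigma_K$
whose endpoints do not lie over the diagram, set
\begin{equation*}
I(\gamma)=\Bigl(\,\sum_{q\in Q}(\gamma\cdot q\tilde\ell_i)\,q\Bigr)_{1\leq i\leq m}\in\Z[Q]^m.
\end{equation*}
These sums are finite. The vector $I(\gamma)$ depends only on the homotopy class of $\gamma$ relative to its
endpoints, is additive under concatenation, and satisfies $I(q\gamma)=qI(\gamma)$. Consequently
$\delta_K(x)=I(\tilde x)$ defines a cocycle on $\pi$:
\begin{equation}\label{eq-cocycle}
\delta_K(xy)=\delta_K(x)+\bar x\,\delta_K(y).
\end{equation}
Equivalently, $x\act v=\delta_K(x)+\bar xv$ defines an affine action of $\pi$ on $\Z[Q]^m$.

By~\eqref{eq-cocycle}, the restriction of $\delta_K$ to $K$ is a homomorphism, and
\begin{equation}\label{eq-conj}
\delta_K(xkx^{-1})=\bar x\,\delta_K(k) \quad\text{for all } x\in\pi \text{ and } k\in K.
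\end{equation}
Thus $\delta_K(K)$ is a submodule, and we get an affine action of $Q$ on
\begin{equation*}
E_K=\Z[Q]^m/\delta_K(K).
\end{equation*}
Note that $E_K$ is the set of orbits of $K$ in $\Z[Q]^m$.

\begin{lem}\label{lem-basic}
Let $K$ be an admissible subgroup, $Q=\pi/K$, and $c\in\pi$.
\begin{enumerate}
\item The element $c$ is $K$-negligible if and only if $\delta_K(c)\in(1-\bar c)\Z[Q]^m$, that is, if and only if $c$
has a fixed point in $\Z[Q]^m$.
\item The subgroup $K$ is saturated if and only if $Q$ acts freely on $E_K$.
\item If $c$ is $K$-negligible, then $c$ is $K'$-negligible for every admissible $K'\supset K$.
\item There is a smallest saturated subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (a). Set $C=\langle\bar c\rangle$, so that $\Sigma_{K\langle c\rangle}=C\backslash\Sigma_K$. The lifts
of $\ell_i$ to this covering are indexed by the cosets $Cq$. The intersection number of $[c]$ with the lift indexed by
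$Cq$ is
\begin{equation*}
\sum_{q'\in Cq}\tilde c\cdot q'\tilde\ell_i.
\end{equation*}
This is the coefficient of $Cq$ in the image of the $i$th coordinate of $\delta_K(c)$ in
$\Z[C\backslash Q]=\Z[Q]/(1-\bar c)\Z[Q]$. The first equivalence follows. The second one holds because $c\act v=v$
means $\delta_K(c)=(1-\bar c)v$.

An element of $Q$ fixes a point of $E_K$ if and only if one of its preimages in $\pi$ fixes a point of $\Z[Q]^m$.
Hence (b) follows from (a).

For (c), choose the lifts of the $\ell_i$ to $\Sigma_{K'}$ to be the images of their lifts to $\Sigma_K$. Then
$\delta_{K'}$ is the image of $\delta_K$ under $\Z[\pi/K]\to\Z[\pi/K']$, and (a) applies.

Finally, $\pi$ itself is saturated, and (c) shows that an intersection of saturated subgroups is saturated. This gives
(d).
\end{proof}

\begin{defn}
Let $K_L$ be the smallest saturated subgroup. The \emph{reduced group} of $L$ is $\Gamma_L=\pi/K_L$.
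\end{defn}

The group $\Gamma_L$ is finitely generated. Definition~\ref{def-negl} involves only $\Sigma$ and $N_L$. Therefore
$\Gamma_L$ is unchanged by isotopies, homeomorphisms, and Kirby moves over $\Sigma$.

\subsection{Affine actions of free products}\label{sect-affine}
Let $Q$ be a group, $E$ be a left $\Z[Q]$-module, and $d:Q\to E$ be a cocycle. If $Q$ is a subgroup of a group
$\widehat Q$, we set
\begin{equation*}
\widehat E=\Z[\widehat Q]\otimes_{\Z[Q]}E=\bigoplus_{gQ\in\widehat Q/Q}gE.
\end{equation*}
A cocycle on a free product is uniquely determined by its restrictions to the factors, which may be prescribed
arbitrarily. The affine action defined by a cocycle is always denoted by $\act$.

\begin{lem}\label{lem-free}
Assume that the affine action of $Q$ on $E$ is free.
\begin{enumerate}
\item Let $\widehat Q=Q*\langle t\rangle$ with $t$ of infinite order, and let $u_+,u_-\in E$. Extend $d$ to a cocycle
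$\widehat Q\to\widehat E$ by $d(t)=u_+-tu_-$. If a non-trivial element of $\widehat Q$ has a fixed point in
$\widehat E$, then $u_+$ and $u_-$ lie in the same orbit of $Q$.
\item Let $\widehat Q=Q*Q'$, where $Q'$ is any group. Extend $d$ to a cocycle $\widehat Q\to\widehat E$ which vanishes
on $Q'$. Then every element of $\widehat Q$ with a fixed point in $\widehat E$ is conjugate to an element of $Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
In both situations, the projection of $\widehat E$ onto its summand $E$ commutes with the affine action of $Q$. So no
conjugate of a non-trivial element of $Q$ has a fixed point. We make a second observation. Let $q\in\widehat Q$ be such
that the cosets $q^jQ$, $j\in\Z$, are pairwise distinct. Define an additive map $\lambda:\widehat E\to E$ by
$\lambda(q^jv)=v$ for $v\in E$ and $j\in\Z$, and by $\lambda=0$ on the remaining summands. Then $\lambda$ vanishes on
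$(1-q)\widehat E$. Hence
\begin{equation}\label{eq-lambda}
\lambda(d(q))=0 \quad\text{if $q$ has a fixed point.}
\end{equation}

Consider the situation of (a), and let $q\neq1$ have a fixed point. After conjugation, $q$ is cyclically reduced:
\begin{equation*}
q=x_1t^{\eps_1}\cdots x_kt^{\eps_k},\qquad k\geq1,\quad x_i\in Q,\quad\eps_i=\pm1,
\end{equation*}
where $x_i\neq1$ whenever $\eps_i=-\eps_{i-1}$, with the convention $\eps_0=\eps_k$. Set
$g_i=x_1t^{\eps_1}\cdots x_it^{\eps_i}$, so that $g_0=1$ and $g_k=q$. Since $d(t^\eps)=u_\eps-t^\eps u_{-\eps}$ for
$\eps=\pm1$, we have
\begin{equation*}
d(q)=\sum_{i=1}^k\bigl(g_{i-1}(x_i\act u_{\eps_i})-g_iu_{-\eps_i}\bigr).
\end{equation*}
The number of letters $t^{\pm1}$ in the reduced form of $g\in\widehat Q$ depends only on the coset $gQ$. It equals
$|j|k$ for $q^j$ and $i$ for $g_i$. Thus the cosets $q^jQ$ are pairwise distinct, and differ from $g_iQ$ for $0<i<k$.
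By~\eqref{eq-lambda},
\begin{equation*}
x_1\act u_{\eps_1}=u_{-\eps_k}.
\end{equation*}
If $\eps_1=-\eps_k$, then $x_1\neq1$ fixes a point of $E$, which is excluded. Therefore $\eps_1=\eps_k$, and $u_+$ and
$u_-$ lie in the same orbit.

Consider now the situation of (b). Suppose that $q$ has a fixed point and is not conjugate into $Q'$. After
conjugation, $q=x_1y_1\cdots x_ky_k$ with $k\geq1$, $x_i\in Q\setminus\{1\}$ and $y_i\in Q'\setminus\{1\}$. With
$g_i=x_1y_1\cdots x_iy_i$, we have $d(q)=\sum_{i=1}^kg_{i-1}d(x_i)$. Counting the letters from $Q'$ shows, as above,
that the cosets $q^jQ$ are pairwise distinct and differ from $g_iQ$ for $0<i<k$. Then~\eqref{eq-lambda} gives
$d(x_1)=0$. So $x_1$ fixes $0\in E$, a contradiction.
\end{proof}

\subsection{An invariant of virtual 3-manifolds}
The next theorem describes what happens to the reduced group when the surface changes.

\begin{thm}\label{thm-inv}
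\begin{enumerate}
\item If $L'$ is obtained from $L$ by a stabilization, then $\Gamma_{L'}$ is isomorphic to $\Gamma_L$ or to
$\Gamma_L*\Z$.
\item For any framed links $L_1$ and $L_2$ over surfaces, $\Gamma_{L_1\sqcup L_2}\cong\Gamma_{L_1}*\Gamma_{L_2}$.
\end{enumerate}
\end{thm}

\begin{rem}
Both cases of (a) occur. Let $L$ be a round circle on $S^2$, so that $\Gamma_L=1$. If the two feet of the tube lie on
the same side of the circle, then $N_{L'}=1$, every loop is negligible, and $\Gamma_{L'}=1$. If they lie on opposite
sides, then $L'$ is an essential simple curve of the torus and $\Gamma_{L'}=\Z$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-inv}]
We first treat (a). Let $\Sigma^\circ$ be the complement in $\Sigma$ of the two open discs $D_\pm$, and let $\Sigma'$
be the union of $\Sigma^\circ$ and the tube. Take the base point in $\Sigma^\circ$ and set $\pi=\pi_1(\Sigma)$ and
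$\pi'=\pi_1(\Sigma')$. Choose paths $\alpha_\pm$ in $\Sigma^\circ$ from the base point to $\partial D_\pm$, and a path
$\tau$ in the tube from the end of $\alpha_+$ to the end of $\alpha_-$. Consider the elements
\begin{equation*}
e=\alpha_+\,(\partial D_+)\,\alpha_+^{-1} \quad\text{and}\quad t=\alpha_+\,\tau\,\alpha_-^{-1}
\end{equation*}
of $\pi'$. By van Kampen's theorem, the quotient of $\pi'$ by the normal closure of $e$ is $\pi*\langle t\rangle$, a
loop of $\Sigma^\circ$ being sent to its class in $\pi$.

Let $R\subset\pi'$ be an admissible subgroup for $L'$ which contains $e$, and let $R_0$ be the kernel of the induced
map $\pi\to\pi'/R$. It is admissible for $L$, and $\pi/R_0$ is a subgroup of $\pi'/R$. The preimage of $\Sigma^\circ$
in $\Sigma_{R_0}$ is identified with the component of the preimage of $\Sigma^\circ$ in $\Sigma'_R$ which contains the
base point. We take the lifts $\tilde\ell_i$ in this component. Their translates by elements outside $\pi/R_0$ lie in
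the other components. Since the tube misses the diagram, we obtain
\begin{align}
\delta_R(x)&=\delta_{R_0}(x) \quad\text{for every loop $x$ in $\Sigma^\circ$},\label{eq-restr}\\
\delta_R(t)&=u_+-\bar t\,u_-,\label{eq-t}
\end{align}
where $u_\pm=I(\tilde\alpha_\pm)\in\Z[\pi/R_0]^m$ and $\tilde\alpha_\pm$ is the lift of $\alpha_\pm$ starting at the
base point. In particular $\delta_R(e)=0$. By~\eqref{eq-conj}, the cocycle $\delta_R$ factors through
$\pi*\langle t\rangle$.

The loop $e$ is freely homotopic to a curve disjoint from the diagram, and so $e\in K_{L'}$. We may therefore take
$R=K_{L'}$. If $x\in\pi$ is $R_0$-negligible, then a loop of $\Sigma^\circ$ representing $x$ is $R$-negligible, by
\eqref{eq-restr} and Lemma~\ref{lem-basic}(a). This loop belongs to $R$, whence $x\in R_0$. Thus $R_0$ is saturated and
contains $K_L$. Writing $Q=\Gamma_L$, we conclude that $K_{L'}$ contains the admissible subgroup
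\begin{equation*}
S=\ker\bigl(\pi'\to\pi*\langle t\rangle\to Q*\langle t\rangle\bigr).
\end{equation*}
If $S$ is saturated, then $K_{L'}=S$ and $\Gamma_{L'}\cong\Gamma_L*\Z$.

Assume that $S$ is not saturated. We have $S_0=K_L$, and from now on $u_\pm$ denote the vectors of $\Z[Q]^m$ attached
to $R=S$. Set $\widehat Q=Q*\langle t\rangle$ and $E=E_{K_L}$. The group $Q$ acts freely on $E$ by
Lemma~\ref{lem-basic}(b). The module $\widehat E$ is the quotient of $\Z[\widehat Q]^m$ by the submodule generated by
$\delta_{K_L}(K_L)$. The image of $S$ in $\pi*\langle t\rangle$ is normally generated by $K_L$. Hence, by
\eqref{eq-conj} and~\eqref{eq-restr}, $\delta_S$ induces a cocycle $\widehat Q\to\widehat E$, which by~\eqref{eq-t} is
the one of Lemma~\ref{lem-free}(a). An $S$-negligible element outside $S$ gives a non-trivial element of $\widehat Q$
with a fixed point in $\widehat E$. So the images of $u_+$ and $u_-$ in $E$ lie in the same orbit of $Q$. This means
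that
\begin{equation*}
u_+=x\act u_- \quad\text{in $\Z[Q]^m$, for some } x\in\pi.
\end{equation*}
Represent $x$ by a loop of $\Sigma^\circ$ and replace $\alpha_-$ by $x\alpha_-$. This replaces $t$ by $tx^{-1}$ and
$u_-$ by $x\act u_-$, and does not change $S$. We can thus assume that $u_-=u_+$.

Now $\delta_S(t)=(1-\bar t\,)u_+$, so that $t$ is $S$-negligible. By Lemma~\ref{lem-basic}(c), $t\in K_{L'}$. Let
$\rho:\pi'\to\pi*\langle t\rangle\to\pi$ be the map which kills $t$ and is the identity on $\pi$. Then $K_{L'}$
contains the admissible subgroup $T=\rho^{-1}(K_L)$. Formulas \eqref{eq-restr} and~\eqref{eq-t}, for $R=T$, give
$\delta_T=\delta_{K_L}\circ\rho$. Consequently, if $c$ is $T$-negligible, then $\rho(c)$ is $K_L$-negligible, and so
$c\in T$. Hence $T$ is saturated, $K_{L'}=T$, and $\Gamma_{L'}\cong\Gamma_L$.

We turn to (b). Set $L=L_1\sqcup L_2$ and $\Sigma=\Sigma_1\#\Sigma_2$. Take the base point on the circle $e$ along
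which the connected sum is formed. The quotient of $\pi_1(\Sigma)$ by the normal closure of $e$ is
$\pi_1(\Sigma_1)*\pi_1(\Sigma_2)$. Let $R$ be an admissible subgroup containing $e$, and let $R_j$ be the kernel of
$\pi_1(\Sigma_j)\to\pi_1(\Sigma)/R$. Choose the lifts of the components as in the proof of (a), and list those of $L_1$
first. For loops $x$ and $y$ lying respectively in the first and in the second summand, we have
\begin{equation}\label{eq-split}
\delta_R(x)=\bigl(\delta_{R_1}(x),0\bigr) \quad\text{and}\quad \delta_R(y)=\bigl(0,\delta_{R_2}(y)\bigr).
\end{equation}
Since $e$ misses the diagram, this applies to $R=K_L$, and shows that $R_1$ and $R_2$ are then saturated. Therefore
$K_L$ contains the admissible subgroup
\begin{equation*}
S=\ker\bigl(\pi_1(\Sigma)\to\Gamma_{L_1}*\Gamma_{L_2}\bigr).
\end{equation*}
It remains to see that $S$ is saturated. Let $c$ be $S$-negligible. Keep only the coordinates of $\delta_S$ indexed by
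the components of $L_1$, and reduce them modulo the submodule generated by $\delta_{K_{L_1}}(K_{L_1})$. By
\eqref{eq-conj} and~\eqref{eq-split}, this yields the cocycle of Lemma~\ref{lem-free}(b) for $Q=\Gamma_{L_1}$,
$Q'=\Gamma_{L_2}$ and $E=E_{K_{L_1}}$. Since $\bar c$ has a fixed point, it is conjugate into $\Gamma_{L_2}$. By
symmetry, it is also conjugate into $\Gamma_{L_1}$. Hence $\bar c=1$, that is, $c\in S$.
\end{proof}

\begin{cor}\label{cor-inv}
The list of essential factors of $\Gamma_L$ depends only on the virtual 3-manifold presented by $L$. It is additive
under split union, and it is empty for classical virtual 3-manifolds.
\end{cor}

\begin{proof}
The first two assertions follow from Theorem~\ref{thm-inv} and Section~\ref{sect-groups}. For the last one, the reduced
group of a link over $S^2$ is trivial.
\end{proof}

\section{The case of direct products}\label{sect-prod}

The definition of $\Gamma_L$ does not provide a way to compute it. In this section, we give a condition on $G_L$ under
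which no reduction takes place, and we verify it for direct products.

\subsection{A criterion for saturation}
Let $G$ be a group with a finite generating set and $C$ be a subgroup. The \emph{Schreier graph} of $C$ has vertex set
$C\backslash G$, and an edge from $Cg$ to $Cgs$ for each generator $s$. It has \emph{at most one end} if, for every
coloring of its vertices in black and white with finitely many bicolored edges, one of the two colors is used only
finitely many times. This does not depend on the generating set.

\begin{lem}\label{lem-ends}
Let $L$ be a framed link over $\Sigma$. If the Schreier graph of every cyclic subgroup of $G_L$ has at most one end,
then $\Gamma_L=G_L$.
\end{lem}

\begin{proof}
We must show that $N_L$ is saturated. Let $c$ be $N_L$-negligible and set $H=N_L\langle c\rangle$. The group
$H_1(\Sigma_H;\Z)$ is generated by $[c]$ and the classes $[n]$, $n\in N_L$. Since $[c]\cdot[c]=0$, the class $[c]$ lies
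in the radical of the intersection form of $\Sigma_H$.

Lift to $\Sigma_H$ a cell decomposition of $\Sigma$ with one vertex. Its 1-skeleton is the Schreier graph of the cyclic
subgroup $H/N_L$ of $G_L$. So $\Sigma_H$ has at most one end, and the natural map
$H^1_c(\Sigma_H;\Z)\to H^1(\Sigma_H;\Z)$ is injective. By Poincar\'e duality, this says that the radical of the
intersection form is zero. Hence $c\in[H,H]$. As $H/N_L$ is abelian, we get $c\in N_L$.
\end{proof}

\subsection{Direct products}
A group is \emph{virtually cyclic} if it has a cyclic subgroup of finite index. This includes the finite groups.

\begin{prop}\label{prop-prod}
Let $L$ be a framed link over a surface. Suppose that $G_L\cong P\times F$, where neither $P$ nor $F$ is virtually
cyclic. Then $\Gamma_L\cong P\times F$, and this group is its own unique essential factor.
\end{prop}

\begin{proof}
Let $C$ be a cyclic subgroup of $G=P\times F$. Take as generating set of $G$ the union of finite generating sets of $P$
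and of $F$. Color the vertices of the Schreier graph of $C$ with finitely many bicolored edges.

The groups $P$ and $F$ act on the right on $C\backslash G$, and each of their orbits spans a connected subgraph. So all
but finitely many of these orbits are monochromatic. The $P$-orbits correspond to the cosets in $F$ of the projection
of $C$. They are infinite in number, since $F$ is not virtually cyclic. The same holds for the $F$-orbits. Moreover
every $P$-orbit meets every $F$-orbit: the $P$-orbit of $C(p,f)$ and the $F$-orbit of $C(p',f')$ both contain
$C(p',f)$.

Choose a monochromatic $P$-orbit, say white. Then all the monochromatic $F$-orbits are white. Let $O_0$ be one of them.
The black vertices lie in finitely many $F$-orbits. If $O$ is such an orbit, then $Os=O_0$ for some $s\in P$, because
$P$ permutes the $F$-orbits transitively. So each black vertex of $O$ is joined to a white vertex by a path whose length
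is at most the word length of $s$. This path contains a bicolored edge. The graph being locally finite, $O$ contains
only finitely many black vertices. Hence the Schreier graph of $C$ has at most one end, and Lemma~\ref{lem-ends} gives
$\Gamma_L=G_L$.

Finally, taking $C=1$, we see that the infinite group $G$ has one end. It is therefore neither $\Z$ nor a non-trivial
free product.
\end{proof}

\section{The recognition problem}\label{sect-rec}

In this section, we encode group presentations by framed links and prove the main theorem.

\subsection{Links associated with lists of loops}
Let $\rr=(r_1,\dots,r_n)$ be a list of elements of $\pi_1(\Sigma)$. By an \emph{$\rr$-link}, we mean a framed link over
$\Sigma$ of the form
\begin{equation*}
U\cup(J_1\cup\mu_1)\cup\dots\cup(J_n\cup\mu_n),
\end{equation*}
where $J_i$ is a knot freely homotopic to $r_i$, with any framing, $\mu_i$ is a small meridian of $J_i$ with framing
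$0$, and $U$ is an unknot with framing $+1$ in a ball which misses the other components. For such a link, $N_L$ is the
normal closure of $r_1,\dots,r_n$. The next lemma gathers standard manipulations of $0$-framed meridians, compare
\cite[Section~5.1]{GS}.

\begin{lem}\label{lem-slides}
\begin{enumerate}
\item Any two $\rr$-links are related by isotopies and handle slides.
\item Let $\rr'$ be obtained from $\rr$ by replacing $r_i$ with $r_i\,gr_j^{\pm1}g^{-1}$, where $j\neq i$ and
$g\in\pi_1(\Sigma)$. Then $\rr$-links and $\rr'$-links are related by isotopies and handle slides.
\item If $r_1=\dots=r_n=1$, then any $\rr$-link is slide equivalent to an unlink whose framings are $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
The meridian $\mu_j$ can be moved to any point of $J_j$. Sliding a nearby strand over $\mu_j$ then amounts to passing
this strand through $J_j$. If the strand belongs to one of the $J_i$, possibly $J_j$ itself, the result is again an
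$\rr$-link. A generic homotopy of $J_1\cup\dots\cup J_n$ is made of isotopies and of such crossing changes. So, to
prove (a), it remains to adjust the framings of the $J_i$. Slide $J_i$ over $U$. This adds $1$ to the framing of $J_i$
and turns $U$ into a meridian of $J_i$. Then slide $U$ over $\mu_i$ so as to unlink it from $J_i$. The framing of $U$
is still $+1$, since $\mu_i$ has framing $0$ and does not link $U$. This operation and its inverse produce all the
framings.

For (b), slide $J_i$ over $J_j$ along a band which misses the discs bounded by $U$ and by the meridians, chosen so that
the new knot $J_i$ represents $r_i\,gr_j^{\pm1}g^{-1}$. The circle $\mu_j$ now surrounds $J_j$ and one strand of $J_i$.
Sliding $\mu_j$ over $\mu_i$ frees it from this strand, and keeps its framing equal to $0$. We get an $\rr'$-link, and
we conclude by (a).

For (c), we may assume by (a) that the link is contained in a ball and consists of $U$ and of $n$ split Hopf links
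$J_i\cup\mu_i$ in which $J_i$ has framing $+1$. Sliding $\mu_i$ over $J_i$ turns each Hopf link into two split unknots
with framings $+1$ and $-1$.
\end{proof}

\subsection{Links associated with presentations}
Let $\pp=\langle x_1,\dots,x_g\mid s_1,\dots,s_k\rangle$ be a finite presentation of a group $P$, with $g\geq2$. Let
$\Sigma_g$ be the surface of genus $g$, and write
\begin{equation*}
\pi_1(\Sigma_g)=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle,
\end{equation*}
where $a_1,\dots,a_g$ are freely homotopic to disjoint simple closed curves with connected complement. Denote by
$s_l(a)$ the word $s_l$ evaluated at $a_1,\dots,a_g$. Consider the list
\begin{equation}\label{eq-list}
\rr(\pp)=\bigl(s_1(a),\dots,s_k(a);\ [a_i,b_j]\ \text{for }1\leq i,j\leq g;\ \underbrace{1,\dots,1}_{g}\,\bigr),
\end{equation}
and let $L(\pp)$ be an $\rr(\pp)$-link. A diagram of $L(\pp)$ is constructed effectively from $\pp$: draw the loops
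\eqref{eq-list} in general position, choose the crossings arbitrarily, and add the meridians and $U$. We denote by
$F_g$ the free group of rank $g$.

\begin{prop}\label{prop-pres}
\begin{enumerate}
\item If $P$ is trivial, then $L(\pp)$ is slide equivalent to an unlink whose framings are $\pm1$. In particular, it
presents $S^3$.
\item If $P$ is not virtually cyclic, then $\Gamma_{L(\pp)}$ has exactly one essential factor, namely $P\times F_g$. In
particular, the virtual 3-manifold presented by $L(\pp)$ is not classical.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $P$ is trivial. Then each $a_i$ is a product of conjugates of the elements $s_l(a)^{\pm1}$. By
Lemma~\ref{lem-slides}(b), we can replace the last $g$ entries of \eqref{eq-list} by $a_1,\dots,a_g$. Each of the other
entries is a product of conjugates of the $a_i^{\pm1}$, and so can now be replaced by $1$. Thus $L(\pp)$ is slide
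equivalent to any link associated with the list $(1,\dots,1,a_1,\dots,a_g)$. Choose one whose diagram lies in the
disjoint union of a disc and of annular neighborhoods of the $g$ simple closed curves representing the $a_i$. Cut
$\Sigma_g$ along $g$ curves which are parallel to these annuli and miss the diagram, and cap off the boundary circles
with discs. This is the inverse of $g$ stabilizations. It yields a link over $S^2$, associated with a list whose entries
are all trivial. Part (a) now follows from Lemma~\ref{lem-slides}(c).

The surface relation is a consequence of the relations $[a_i,b_j]=1$. Hence
\begin{equation*}
G_{L(\pp)}=\langle a_1,\dots,a_g,b_1,\dots,b_g\mid s_l(a),\ [a_i,b_j]\rangle\cong P\times F_g.
\end{equation*}
Since $g\geq2$, the group $F_g$ is not virtually cyclic. Part (b) follows from Proposition~\ref{prop-prod} and
Corollary~\ref{cor-inv}.
\end{proof}

\subsection{Undecidability}

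\begin{thm}\label{thm-main}
Let $V$ be any virtual 3-manifold. For each of the following properties, there is no algorithm which decides whether a
given framed virtual link has this property:
\begin{enumerate}
\item to present $V$;
\item to present a classical virtual 3-manifold;
\item to be slide equivalent to an unlink.
\end{enumerate}
In particular, Kirby equivalence and slide equivalence of framed virtual links are undecidable.
\end{thm}

\begin{rems}
{\bf [a].} For $V=S^3$, as well as for (b) and (c), the proof uses only links over the surface of genus two.

{\bf [b].} By (b), the least genus of a surface over which a given virtual 3-manifold can be presented is not
computable.

{\bf [c].} The theorem gives no information on the equivalence of classical framed links under classical handle slides,
since the reduced group of a link over $S^2$ is trivial. We do not know whether that problem is decidable.
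\end{rems}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By the theorem of Novikov and Boone (see~\cite{Mi}), there is a finitely presented group $\Lambda$ with unsolvable word
problem. For a word $w$ in its generators, let $\pp_w$ be as in Theorem~\ref{thm-AR} and set $L_w=L(\pp_w)$. A diagram
of $L_w$ is computable from $w$.

If $w=1$ in $\Lambda$, then $L_w$ is slide equivalent to an unlink and presents $S^3$, by
Proposition~\ref{prop-pres}(a). If $w\neq1$, then $P_w$ contains $\Lambda$. Subgroups of virtually cyclic groups are
virtually cyclic and have solvable word problem, so $P_w$ is not virtually cyclic. By Proposition~\ref{prop-pres}(b),
$L_w$ is not Kirby equivalent to a link over $S^2$, and in particular is not slide equivalent to an unlink. An algorithm
for (b) or (c) would therefore solve the word problem of $\Lambda$.

Let $L$ be a framed link presenting $V$. If $w=1$, then $L\sqcup L_w$ presents $V$. If $w\neq1$, then
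$\Gamma_{L\sqcup L_w}$ has one more essential factor than $\Gamma_L$, and so $L\sqcup L_w$ does not present $V$, by
Corollary~\ref{cor-inv}. This settles (a), and the case of Kirby equivalence.

Finally, if $L_w$ has $2n+1$ components, then the unlink obtained when $w=1$ has $n+1$ components with framing $+1$
and $n$ components with framing $-1$. It is computable from $w$, so slide equivalence of two given links is undecidable
too.
\end{proof}

We say that a sequence $(Z_n)_{n\geq1}$ of invariants of virtual 3-manifolds is \emph{computable} if there is an
algorithm which, given $n$ and two diagrams, decides whether $Z_n$ takes the same value on them. This is the case for
invariants given by explicit finite state sums with algebraic coefficients.

\begin{cor}
Let $(Z_n)_{n\geq1}$ be a computable sequence of invariants of virtual 3-manifolds. Then there is a non-classical
virtual 3-manifold $V$, presented by a link over the surface of genus two, such that $Z_n(V)=Z_n(S^3)$ for all $n$.
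\end{cor}

\begin{proof}
Suppose the contrary, and keep the notation of the previous proof. Then $w\neq1$ in $\Lambda$ if and only if
$Z_n(L_w)\neq Z_n(S^3)$ for some $n$. So the words which are non-trivial in $\Lambda$ can be enumerated. The trivial
words can be enumerated as well, since $\Lambda$ is finitely presented. This solves the word problem of $\Lambda$, a
contradiction.
\end{proof}

\section{A genus two example}\label{sect-ex}

We end with explicit non-classical virtual 3-manifolds which surgery does not distinguish from $S^3$. For an integer
$p\geq2$, let $L_p$ be a link over $\Sigma_2$ associated with the list
\begin{equation*}
\bigl(a_1^p,\ [a_1,b_1],\ [a_1,b_2],\ [a_2,b_1]\bigr).
\end{equation*}
Modulo these elements, the surface relation becomes $[a_2,b_2]=1$. Hence
\begin{equation*}
G_{L_p}\cong(\Z/p\Z*\Z)\times F_2.
\end{equation*}
Neither factor is virtually cyclic, so this group is the unique essential factor of $\Gamma_{L_p}$, by
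Proposition~\ref{prop-prod}. Its abelianization is $\Z/p\Z\times\Z^3$. By Corollary~\ref{cor-inv}, the links $L_p$
present pairwise distinct virtual 3-manifolds, none of which is classical.

On the other hand, surgery along a knot together with a $0$-framed meridian does not change a 3-manifold, see
\cite{FR,Ro}. (The deletion of such a pair is the third move of~\cite{Ro}. Its role in the virtual calculus is discussed
in \cite[Remark~11.3]{DKO}.) Thus surgery on $\Sigma_2\times[0,1]$ along $L_p$ gives back $\Sigma_2\times[0,1]$, by a
homeomorphism which is the identity on the boundary.

The 3-manifold group of~\cite{DK}, which is the quotient of the group of the virtual link by its longitudes, is also
trivial for $L_p$. Indeed, the longitude of $\mu_i$ kills the meridians of $J_i$, the longitude of $U$ kills its own
meridian, and then the longitude of $J_i$ kills the meridians of $\mu_i$. The same two observations apply to all the
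links $L_w$ used in the proof of Theorem~\ref{thm-main}.

\begin{thebibliography}{FKM}

\bibitem[Ad]{Ad} S.~I. Adian, \emph{Algorithmic unsolvability of problems of recognition of certain properties of
groups}, Dokl. Akad. Nauk SSSR \textbf{103} (1955), 533--535.

\bibitem[CKS]{CKS} J.~S. Carter, S.~Kamada, and M.~Saito, \emph{Stable equivalence of knots on surfaces and virtual
knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

\bibitem[DK]{DK} H.~A. Dye and L.~H. Kauffman, \emph{Virtual knot diagrams and the Witten-Reshetikhin-Turaev
invariant}, J. Knot Theory Ramifications \textbf{14} (2005), 1045--1075.

\bibitem[DKO]{DKO} H.~A. Dye, L.~H. Kauffman, and E.~Ogasa, \emph{Quantum invariants of links and 3-manifolds with
boundary defined via virtual links: calculation of some examples}, arXiv:2203.12797.

\bibitem[FKM]{FKM} R.~Fenn, L.~H. Kauffman, and V.~O. Manturov, \emph{Virtual knot theory --- unsolved problems},
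Fund. Math. \textbf{188} (2005), 293--323.

\bibitem[FR]{FR} R.~Fenn and C.~Rourke, \emph{On Kirby's calculus of links}, Topology \textbf{18} (1979), 1--15.

\bibitem[FRS]{FRS} R.~Fenn, C.~Rourke, and B.~Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 701--740; arXiv:math/0304228.

\bibitem[GS]{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in
Mathematics, vol.~20, Amer. Math. Soc., 1999.

\bibitem[HW]{HW} K.~Habiro and T.~Widmer, \emph{On Kirby calculus for null-homotopic framed links in 3-manifolds},
Algebr. Geom. Topol. \textbf{14} (2014), 115--134.

\bibitem[Ka]{Ka} L.~H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem[KO]{KO} L.~H. Kauffman and E.~Ogasa, \emph{Quantum invariants of links and 3-manifolds with boundary defined
via virtual links}, arXiv:2108.13547.

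\bibitem[Ki]{Ki} R.~Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. \textbf{45} (1978), 35--56.

\bibitem[Ku1]{Ku1} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem[Ku2]{Ku2} G.~Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization},
Pacific J. Math. \textbf{301} (2019), 189--241.

\bibitem[Man]{Man} V.~O. Manturov, \emph{Virtual links are algorithmically recognisable}, preprint, 2004.

\bibitem[Mar]{Mar} A.~A. Markov, \emph{The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR
\textbf{121} (1958), 218--220.

\bibitem[Mi]{Mi} C.~F. Miller III, \emph{Decision problems for groups --- survey and reflections}, Algorithms and
classification in combinatorial group theory, MSRI Publ., vol.~23, Springer, 1992, pp.~1--59.

\bibitem[Ra]{Ra} M.~O. Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. (2)
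\textbf{67} (1958), 172--194.

\bibitem[Ro]{Ro} J.~Roberts, \emph{Kirby calculus in manifolds with boundary}, Turkish J. Math. \textbf{21} (1997),
111--117.

\bibitem[SW]{SW} P.~Scott and T.~Wall, \emph{Topological methods in group theory}, Homological group theory, London
Math. Soc. Lecture Note Ser., vol.~36, Cambridge Univ. Press, 1979, pp.~137--203.

\bibitem[Tu]{Tu} V.~G. Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Mat. Sb. \textbf{106}
(1978), 566--588.

\bibitem[VKF]{VKF} I.~A. Volodin, V.~E. Kuznetsov, and A.~T. Fomenko, \emph{The problem of discriminating
algorithmically the standard three-dimensional sphere}, Russian Math. Surveys \textbf{29} (1974), no.~5, 71--172.

\end{thebibliography}
\end{document}
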